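\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\si}{\mathsf{si}}
\newcommand{\lleaf}{\mathsf{lleaf}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Fb}{\overline{\mathcal{F}}}
\newcommand{\Fh}{\widehat{\mathcal{F}}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Good}{\mathcal{G}}

\begin{document}

\begin{center}
{\Large\bf A sieve for the bi-$\gamma$-coefficients of\\[3pt] $1/k$-Eulerian polynomials}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
Yan, Yang and Lin showed that the bi-$\gamma$-coefficients of the $1/k$-Eulerian polynomial $A_n^{(k)}(x)$ count increasing pruned even $k$-ary forests having no young leaf and no removable old leaf. We give a short proof of their full theorem, starting from the definition of $A_n^{(k)}(x)$. It has three steps:
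\begin{itemize}
\item sort the forests by their number of singletons, and dispose of young leaves by the classical Foata--Strehl argument;
\item cut trees at their roots, which turns a removable old leaf into a pair of successive singletons;
\item exclude such pairs by inclusion--exclusion, which reduces the theorem to counting the matchings of a path.
\end{itemize}

\section{Introduction}

For a positive integer $k$, Savage and Viswanathan \cite{SV} introduced the {\em $1/k$-Eulerian polynomials} through the expansion
\begin{equation}\label{eq:def}
\sum_{n\ge0}A_n^{(k)}(x)\frac{z^n}{n!}=\left(\frac{1-x}{e^{kz(x-1)}-x}\right)^{1/k}.
\end{equation}
The case $k=1$ gives the Eulerian polynomials. Savage and Viswanathan showed that $A_n^{(k)}(x)$ counts $k$-inversion sequences by ascents, and Ma and Mansour \cite{MM} showed that it counts $k$-Stirling permutations by longest ascent-plateaux.

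A polynomial of the form $\sum_i\gamma_ix^i(1+x)^{d-2i}$ with all $\gamma_i\ge0$ is called {\em $\gamma$-positive}. The Eulerian polynomials have this property by a theorem of Foata and Sch\"utzenberger \cite{FSch}, which Foata and Strehl \cite{FStr} explained by a group action; Athanasiadis \cite{Ath} surveys the subject. The notion extends to non-symmetric polynomials as follows.

\begin{proposition}[See \cite{BS}]\label{prop:sym}
For a polynomial $h(x)$ of degree $d$, there is exactly one pair of polynomials $a(x),b(x)$ with
\[
h(x)=a(x)+xb(x),\qquad a(x)=x^da(1/x),\qquad b(x)=x^{d-1}b(1/x).
\]
\end{proposition}

We need only the uniqueness, which holds because these conditions force $(1-x)a(x)=h(x)-x^{d+1}h(1/x)$. The pair is the {\em symmetric decomposition} of $h(x)$, and $h(x)$ is {\em bi-$\gamma$-positive} if both members are $\gamma$-positive. We write the symmetric decomposition of $A_n^{(k)}(x)$ as $a_n^{(k)}(x)+xb_n^{(k)}(x)$.

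Ma, Ma, Yeh and Yeh \cite{MMYY} used context-free grammars to show that $A_n^{(k)}(x)$ is bi-$\gamma$-positive, and they described $a_n^{(k)}(x)$ and $b_n^{(k)}(x)$ by $k$-Stirling permutations. Related expansions were later obtained by Ma, Wang, Yan, Yeh and Yeh \cite{MWYYY}. Yan, Yang and Lin \cite{YYL} determined what the bi-$\gamma$-coefficients count for every $k$. Their proof, the only one we know of, starts from the description in \cite{MMYY} and carries it to forests by three bijections. It then combines a generalized Foata--Strehl action with two iterated transformations of forests.

The purpose of this paper is to prove their theorem more simply. We use a single operation on forests, the deletion of the edges at a root, and we do not iterate it. Stirling permutations do not appear, and no result of \cite{MMYY} or \cite{YYL} is assumed. The saving comes from allowing signs: where \cite{YYL} constructs an explicit bijection, we use a sieve.

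\section{Main result}\label{sec:main}

The trees of \cite{YYL} have labeled nodes on even levels and unlabeled nodes on odd levels. Each labeled node that is not a leaf has $k$ ordered unlabeled children, not all of them leaves. Labels increase away from the root, and from left to right below each unlabeled node. The unlabeled nodes serve only to record a color. If $v$ hangs from the $c$-th child of $u$, we join $v$ directly to $u$ by an edge of color $c$, and we then erase all unlabeled nodes. This gives the following equivalent model, in which our children are the ``grand children'' of \cite{YYL}.

\begin{definition}[Forests]
Let $\F_n(k)$ be the set of rooted forests on the vertex set $\{1,\dots,n\}$ in which every child is larger than its parent and every edge has one of the colors $1,\dots,k$. We write a forest as $F=(T_1,\dots,T_m)$, listing its trees in increasing order of their roots.
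\end{definition}

A {\em leaf} is a vertex without children, and a {\em singleton} is a tree with one vertex. Their numbers in $F$ are $\lleaf(F)$ and $\si(F)$, so that
\[
\ell(F):=\lleaf(F)-\si(F)
\]
counts the non-root leaves. A non-root vertex is {\em old} if it is the largest child of its parent, and {\em young} otherwise.

Call a tree {\em plain} if all edges at its root have color $k$. In the language of \cite{YYL}, the tree is a singleton or the first $k-1$ children of its root are leaves. Let $\Fb_n(k)$ consist of the forests whose last tree is plain, and let $\Fh_n(k)=\F_n(k)\setminus\Fb_n(k)$.

\begin{definition}[Removable old leaf]\label{def:rem}
An old leaf $u$ in the tree $T_j$ of $(T_1,\dots,T_m)$ is {\em removable} if
\begin{itemize}
\item $u$ is a child of the root of $T_j$, and no other child of this root is a leaf;
\item $T_j$ is plain;
\item $j=m$, or $u$ is smaller than the root of $T_{j+1}$.
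\end{itemize}
A forest is {\em good} if it has no young leaf and no removable old leaf.
\end{definition}

\begin{theorem}[Yan--Yang--Lin \cite{YYL}]\label{thm:main}
Let $n,k\ge1$. Let $\overline\gamma_{n,k,i}$ and $\widehat\gamma_{n,k,i}$ be the numbers of good forests with $i$ old leaves in $\Fb_n(k)$ and in $\Fh_n(k)$, respectively. Then
\begin{align}
a_n^{(k)}(x)&=\sum_{F\in\Fb_n(k)}x^{\lleaf(F)-\si(F)}
=\sum_{i=0}^{\lfloor (n-1)/2\rfloor}\overline\gamma_{n,k,i}\,x^i(1+x)^{n-1-2i},\label{eq:a}\\
xb_n^{(k)}(x)&=\sum_{F\in\Fh_n(k)}x^{\lleaf(F)-\si(F)}
=\sum_{i=1}^{\lfloor n/2\rfloor}\widehat\gamma_{n,k,i}\,x^i(1+x)^{n-2i}.\label{eq:b}
\end{align}
\end{theorem}

\begin{example}
Let $n=3$. The good forests in $\Fb_3(k)$ are the forest without edges, the single edge $12$ with a color other than $k$, the single edge $13$ with any color, and the path $123$ with $12$ colored $k$. Those in $\Fh_3(k)$ are the single edge $23$ and the path $123$, in both cases with the top edge not colored $k$. Accordingly,
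\[
a_3^{(k)}(x)=(1+x)^2+(3k-1)x,\qquad xb_3^{(k)}(x)=(k^2-1)x(1+x).
\]
\end{example}

From now on we fix $n$ and $k$ and write $\F,\Fb,\Fh$ for the three sets of forests. Put
\[
d_s=\sum_{F\in\F,\ \si(F)=s}x^{\ell(F)}\qquad\text{and}\qquad [s]_x=1+x+\dots+x^{s-1},
\]
with $[0]_x=0$. We shall express each sum in Theorem~\ref{thm:main} in terms of the polynomials $d_s$. Section~\ref{sec:trees} gives two basic properties of these polynomials. Section~\ref{sec:cut} introduces cutting and evaluates the middle sum of \eqref{eq:a}. Section~\ref{sec:proof} counts the good forests and compares the results.

\section{Counting forests by leaves and singletons}\label{sec:trees}

Both arguments in this section are classical. The first is the usual root decomposition of increasing trees; compare \cite{BFS}.

\begin{lemma}\label{lem:egf}
We have $A_n^{(k)}(x)=\sum_{F\in\F}x^{\ell(F)}=\sum_s d_s$. This polynomial has degree $n-1$.
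\end{lemma}

\begin{proof}
Let $t(z)$ be the exponential generating function of the trees with at least two vertices, weighted by $x^{\ell}$. That of the forests is then $E=e^{z+t}$. Deleting the root of a tree leaves a set of trees, each carrying one of $k$ colors, in which a singleton has weight $x$. Hence $1+t'=e^{k(xz+t)}$, and
\[
(E^{-k})'=-k(1+t')e^{-k(z+t)}=-ke^{kz(x-1)}.
\]
As $E(0)=1$, integration gives $E^{-k}=(e^{kz(x-1)}-x)/(1-x)$. So $E$ is the series \eqref{eq:def}. The largest value of $\ell$ is $n-1$, attained by a star.
\end{proof}

Let $\R$ be the set of forests in $\F$ without young leaves. For a single tree, the next lemma is in \cite[Theorem 4.1]{YYL}, and in \cite{LMMZ} when $k=1$. We prove it by the flips of Foata and Strehl \cite{FStr}, after the standard passage to binary trees (see \cite[Section 2.3.2]{Knuth} or \cite{LM}).

\begin{lemma}\label{lem:flip}
For every $s\ge0$,
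\[
d_s=\sum_{H\in\R,\ \si(H)=s}x^{\ell(H)}(1+x)^{n-s-2\ell(H)}.
\]
\end{lemma}

\begin{proof}
Once the vertex sets of the trees are fixed, both sides factor over the trees that are not singletons. So it suffices to show that, for trees on a fixed set of $p\ge2$ vertices, the sum of $x^\ell$ over all trees equals the sum of $x^\ell(1+x)^{p-2\ell}$ over those without young leaves. The colors contribute $k^{p-1}$ to both sums and can be ignored.

Delete the root. For each remaining vertex, take its smallest child as its left successor and its next larger sibling as its right successor, when these exist. This is a bijection onto the increasing binary trees on the $p-1$ remaining vertices. Leaves become vertices with no left successor, and young leaves become vertices with only a right successor.

If $i$ vertices of a binary tree have no successor, then $i-1$ have two and $p-2i$ have exactly one. Choosing the side of each of these $p-2i$ lone successors freely gives a class of trees with total weight $x^i(1+x)^{p-2i}$. These classes partition the binary trees. Each class has exactly one member without young leaves, obtained by always choosing the left side, and this member has $\ell=i$.
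\end{proof}

\section{Cutting trees at their roots}\label{sec:cut}

A tree $T_j$ of $F=(T_1,\dots,T_m)$ is {\em cuttable} if it is plain and, in case $j<m$, all children of its root are smaller than the root of $T_{j+1}$. To {\em cut} it is to delete the edges at its root; cutting a singleton changes nothing. For a tree with a removable old leaf, this is one case of the map $\Psi_x$ in \cite[Section 5.2]{YYL}.

A {\em block} of a forest is a run of one or more consecutive trees, the first of which is a singleton. We call this singleton the {\em head} of the block.

\begin{lemma}\label{lem:cut}
Cutting all trees in $S$ is a bijection from the pairs $(F,S)$, where $F\in\F$ and $S$ is a set of cuttable trees of $F$, to the pairs $(H,B)$, where $H\in\F$ and $B$ is a set of disjoint blocks of $H$. It has the following properties.
\begin{itemize}
\item[\rm(i)] The non-root leaves of $F$ are those of $H$, together with the singletons in the blocks of $B$ other than the heads. The former have the same type, old or young, in $F$ and in $H$. One of the latter is old in $F$ exactly when it ends its block.
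\item[\rm(ii)] Every tree of $F$ with a removable old leaf is cuttable. A tree in $S$ has such a leaf exactly when its block runs from a singleton of $H$ to the next singleton of $H$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $T_j\in S$ have root $r$ with children $c_1<\dots<c_q$. These children are larger than $r$ and smaller than the next root of $F$, if there is one. So in $H$ the place of $T_j$ is taken by the singleton $r$ followed by the subtrees rooted at $c_1,\dots,c_q$, and these form a block. Conversely, given $(H,B)$, join the head of each block to the other roots of that block by edges of color $k$. The resulting trees are cuttable, and the two constructions are mutually inverse.

A non-root vertex of $H$ has the same children and the same siblings in $F$ as in $H$. The vertex $c_i$ is a leaf of $F$ exactly when it is a singleton of $H$, and it is old exactly when $i=q$. This proves (i). By Definition~\ref{def:rem}, a tree has a removable old leaf exactly when it is cuttable, the largest child of its root is a leaf, and no other child of the root is a leaf. This proves (ii).
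\end{proof}

For example, write the subtrees of a vertex in parentheses after it, and give all edges color $k$. Cutting both trees of the forest on the left produces the two blocks on the right:
\[
1(2(5),3),\quad 4(6(7))\qquad\longmapsto\qquad
\boxed{1,\ \ 2(5),\ \ 3}\quad\boxed{4,\ \ 6(7)}\,.
\]
The removable old leaf $3$ corresponds to the successive singletons $1$ and $3$.

\begin{proposition}\label{prop:bar}
We have $\sum_{F\in\Fb}x^{\ell(F)}=\sum_s[s]_x\,d_s$.
\end{proposition}

\begin{proof}
A forest lies in $\Fb$ exactly when its last tree is cuttable. By Lemma~\ref{lem:cut}, cutting this tree identifies $F\in\Fb$ with a forest $H\in\F$ and a block that runs to the end of $H$. Any singleton of $H$ can be the head of this block. If $j$ singletons follow the head, then $\ell(F)=\ell(H)+j$ by Lemma~\ref{lem:cut}(i). Now sum over $0\le j<\si(H)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

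\subsection{Sieving out the removable old leaves}

A {\em matching} of $\{1,\dots,s\}$ is a set of disjoint pairs of the form $\{j,j+1\}$. We use the classical identity
\begin{equation}\label{eq:match}
\sum_{M}(-x)^{|M|}(1+x)^{s-2|M|}=[s+1]_x\qquad(s\ge0),
\end{equation}
where $M$ runs over these matchings; it is a form of the expansion of the Chebyshev polynomials of the second kind. To check it, call the left side $f_s$. Then $f_0=1$ and $f_1=1+x$, and distinguishing whether $s$ is matched gives $f_s=(1+x)f_{s-1}-xf_{s-2}$. The right side has the same initial values and recurrence.

Let $\Good\subseteq\R$ be the set of good forests, and put $w(F)=x^{\ell(F)}(1+x)^{n-2\ell(F)}$ for $F\in\R$.

\begin{proposition}\label{prop:sieve}
We have
\begin{align}
\sum_{F\in\Good}w(F)&=\sum_s[s+1]_x\,d_s,\label{eq:all}\\
\sum_{F\in\Good\cap\Fb}w(F)&=(1+x)\sum_s[s]_x\,d_s.\label{eq:bar}
\end{align}
\end{proposition}

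\begin{proof}
By inclusion--exclusion, the left side of \eqref{eq:all} equals $\sum_{(F,S)}(-1)^{|S|}w(F)$, where $F\in\R$ and $S$ is any set of trees of $F$ that each have a removable old leaf. Cut the trees in $S$, and record each block by its two ends. By Lemma~\ref{lem:cut}, the pairs $(F,S)$ correspond bijectively to the pairs $(H,M)$, where $H\in\R$ and $M$ is a matching of the $s=\si(H)$ singletons of $H$, numbered from left to right. Indeed, part (ii) identifies the blocks that occur. By part (i), each of them adds one old leaf and no young leaf, so $F\in\R$ if and only if $H\in\R$, and $\ell(F)=\ell(H)+|M|$. Therefore
\begin{equation}\label{eq:weight}
(-1)^{|S|}w(F)=x^{\ell(H)}(1+x)^{n-s-2\ell(H)}\cdot(-x)^{|M|}(1+x)^{s-2|M|}.
\end{equation}
Summing over $M$ by \eqref{eq:match}, and then over $H$ by Lemma~\ref{lem:flip}, gives \eqref{eq:all}.

For \eqref{eq:bar}, suppose that $F\in\R\cap\Fb$ and that a child of the last root is a leaf. Since $F$ has no young leaves, this leaf is old and none of its siblings is a leaf, so it is removable. Hence $\Good\cap\Fb$ is the set of good forests in
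\[
\R'=\{F\in\R\cap\Fb:\ \text{no child of the last root of $F$ is a leaf}\}.
\]
Apply the same sieve to $\R'$. The last tree is cuttable and never belongs to $S$; cut it as well. The condition defining $\R'$ says that its block contains no singleton besides the head. Thus this block runs from the last singleton of $H$ to the end of $H$, and it adds no leaf. The pairs $(F,S)$ now correspond bijectively to the pairs $(H,M)$ in which $H\in\R$ has $s\ge1$ singletons and $M$ is a matching of the first $s-1$ of them. Equation \eqref{eq:weight} still holds, and by \eqref{eq:match} the factor after the dot sums over $M$ to $(1+x)[s]_x$. Lemma~\ref{lem:flip} gives \eqref{eq:bar}.
\end{proof}

\subsection{Completion of the proof}

Let $\overline\Gamma$ and $\widehat\Gamma$ be the rightmost sums in \eqref{eq:a} and \eqref{eq:b}. We first check that their ranges of summation cover all good forests. In a good forest the $\ell(F)$ non-root leaves are all old, so they have distinct parents, and $2\ell(F)\le n$. If $F\in\Good\cap\Fb\subseteq\R'$, the last root is neither one of these leaves nor one of their parents, so $2\ell(F)\le n-1$. If $F\in\Fh$, the last tree is not a singleton, so $\ell(F)\ge1$. Consequently
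\[
\sum_{F\in\Good\cap\Fb}w(F)=(1+x)\overline\Gamma
\qquad\text{and}\qquad
\sum_{F\in\Good\cap\Fh}w(F)=\widehat\Gamma .
\]
By \eqref{eq:bar} and Proposition~\ref{prop:bar},
\[
\overline\Gamma=\sum_s[s]_x\,d_s=\sum_{F\in\Fb}x^{\ell(F)}.
\]
Subtracting \eqref{eq:bar} from \eqref{eq:all} and using $[s+1]_x=1+x[s]_x$, we get
\[
\widehat\Gamma=\sum_s\bigl(1-[s]_x\bigr)d_s
=\sum_{F\in\F}x^{\ell(F)}-\sum_{F\in\Fb}x^{\ell(F)}=\sum_{F\in\Fh}x^{\ell(F)}.
\]
These are the second equalities in \eqref{eq:a} and \eqref{eq:b}.

By Lemma~\ref{lem:egf}, $A_n^{(k)}(x)=\overline\Gamma+\widehat\Gamma$, and this polynomial has degree $n-1$. The polynomials $a=\overline\Gamma$ and $b=\widehat\Gamma/x$ satisfy $a(x)=x^{n-1}a(1/x)$ and $b(x)=x^{n-2}b(1/x)$, because each term of their defining sums does. By the uniqueness in Proposition~\ref{prop:sym}, $\overline\Gamma=a_n^{(k)}(x)$ and $\widehat\Gamma=xb_n^{(k)}(x)$. This proves Theorem~\ref{thm:main}.\qed

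\end{document}
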